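\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of the isotropic realizability\\ of current fields in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with the representation of a regular field $j$ in
$\RR^3$ as $\sigma\nabla u$, where $\sigma$ is a positive scalar conductivity.
Briane and Milton obtained such a representation when $j$ and $\curl j$ are
non-zero and orthogonal, and the flows along $j$, $\curl j$ and
$j\times\curl j$ provide global coordinates. We give a short proof of their
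theorem, based on one linear differential equation and the chain rule. It
does not use Frobenius' theorem, and it yields the potential together with the
conductivity. The same computation shows that the Jacobian of the coordinates
never vanishes, and settles the periodic case. Two examples illustrate the
assumptions and the conclusion.
\end{abstract}

\section{Introduction}

In an isotropic conductor, Ohm's law
\begin{equation}\label{Ohm}
j=\sigma\nabla u
\end{equation}
links the divergence free current $j$ to the potential $u$ through a scalar
conductivity $\sigma>0$. In the study of composites (see, \emph{e.g.},
\cite{Mil}) one may prescribe a field and look for a material which carries
it. A current field $j$ is called isotropically realizable when \eqref{Ohm}
can be solved for $\sigma$ and $u$.

For a prescribed electric field $\nabla u$, the analogous question was studied
by Briane, Milton and Treibergs \cite{BMT} by means of the gradient flow, and
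was pursued in \cite{Bri}. For a current field, one is looking for an
integrating factor of the form $\alpha:=j\cdot dx$. If $j$ does not vanish,
Frobenius' theorem provides such a factor locally, exactly when
$j\cdot\curl j=0$. There are however global obstructions, see
\cite{Boy,KN} and \cite[Section~3.2]{BM}.

The main theorem of Briane and Milton \cite[Theorem~2.4]{BM} is a sufficient
condition for global realizability. Starting from a fixed point, they follow
successively three flows directed by $j$, $\curl j$ and $j\times\curl j$.
When the three travel times are global coordinates in $\RR^3$, they obtain a
conductivity by integrating $|\curl j|^2/|j|^2$ along the last flow. Their
proof is, to our knowledge, the only one available. It builds a fine grid on
each coordinate surface by an induction in which two flows are exchanged cell
by cell, applies Frobenius' theorem near each cell, sums curvilinear
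integrals over the grid, and passes to a limit to show that
$\curl(\sigma^{-1}j)=0$.

Our approach is to compute the components of $\alpha$ in these coordinates.
The second flow leaves $\alpha$ unchanged, and the third one multiplies it by
the conductivity of \cite{BM}. So two components are zero, and the remaining
one is this conductivity times a function of the first time alone. A primitive
of that function is the potential, and the proof is complete (see
Theorem~\ref{thm.main}).

The coordinates, the conductivity, and the values of the potential on the
first trajectory are all taken from \cite{BM}. The transport identity
\eqref{transport} on which we rely is classical. It is the integrated version
of Cartan's formula $\mathcal L_b\alpha=\iota_b\,d\alpha+d(\iota_b\alpha)$
(see, \emph{e.g.}, \cite[Chap.~14]{Lee}), and it underlies the usual proofs of
Frobenius' theorem by flows. In the language of foliations, its exponential
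factor is the linear holonomy, obtained by integrating a form $\eta$ such that
$d\alpha=\eta\wedge\alpha$, as introduced in \cite{GV}. Closely related
computations are used by K\"uhnel and Neudert \cite[Section~4]{KN} in their
study of global integrating factors, and by Luzzatto, Tureli and War
\cite{LTW} for the local integrability of continuous plane fields. Our
contribution is to show that this identity, which we prove in a few lines,
replaces the whole grid construction of \cite{BM}.

Section~\ref{s.rea} contains the theorem and its proof, followed by two
by-products on the Jacobian of the coordinates and on periodic fields.
Section~\ref{s.exa} gives two examples. The proof of the theorem depends on
none of these complements.

\subsubsection*{Notations}
\begin{itemize}
\item $Db:=[\partial b^k/\partial x_l]_{k,l}$ is the Jacobian matrix of a field
$b$, and $M^T$ is the transpose of a matrix $M$. For any $\xi\in\RR^3$ we have
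\begin{equation}\label{skew}
(Dj-Dj^T)\,\xi=\curl j\times\xi.
\end{equation}
\item The flow $X(t,x)$ of $b\in C^1(\RR^3)^3$ is the solution of
$\partial_tX=b(X)$, $X(0,x)=x$. It is called global if it is defined in
$\RR\times\RR^3$, which holds when $b$ is bounded. A global flow is of class
$C^1$ and satisfies the variational equation
(see, \emph{e.g.}, \cite[Chap.~V, Theorem~3.1]{Har})
\begin{equation}\label{var}
\partial_t(D_xX)=Db(X)\,D_xX,\qquad D_xX(0,x)=I.
\end{equation}
Each map $X(t,\cdot)$ is then a $C^1$-diffeomorphism, with inverse
$X(-t,\cdot)$.
\end{itemize}

\section{Realizability results}\label{s.rea}

\subsection{The case of the whole space}

Consider a field $j\in C^2(\RR^3)^3$ such that
\begin{equation}\label{hyp}
j\neq0,\qquad \curl j\neq0,\qquad j\cdot\curl j=0
\qquad\text{everywhere in }\RR^3.
\end{equation}
Equivalently, $(j,\curl j,j\times\curl j)$ is an orthogonal basis at each
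point. Denote by $X_1,X_2,X_3$ the flows of the $C^1$ fields
\begin{equation}\label{bi}
b_1:=\frac{j}{|j|},\qquad b_2:=\frac{\curl j}{|\curl j|},\qquad
b_3:=\frac{j\times\curl j}{|j|^2}.
\end{equation}
The first two flows are global. As in \cite{BM}, it is assumed throughout that
$X_3$ is global too. Fix $x_0\in\RR^3$, and define a curve, a surface and a
map of $\RR^3$, all of class $C^1$, by
\begin{equation}\label{Phi}
\begin{gathered}
\gamma(t_1):=X_1(t_1,x_0),\qquad S(t_1,t_2):=X_2\big(t_2,\gamma(t_1)\big),\\
\Phi(t_1,t_2,t_3):=X_3\big(t_3,S(t_1,t_2)\big).
\end{gathered}
\end{equation}
Finally, for $(t_1,t_2,t_3)\in\RR^3$, set
\begin{equation}\label{WU}
\begin{aligned}
W(t_1,t_2,t_3)&:=\int_0^{t_3}\frac{|\curl j|^2}{|j|^2}
\big(\Phi(t_1,t_2,s)\big)\,ds,\\
U(t_1,t_2,t_3)&:=\int_0^{t_1}\big|j\big(\gamma(s)\big)\big|\,ds.
\end{aligned}
\end{equation}
The integrands are of class $C^1$, hence so are $W$ and $U$.

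\begin{Thm}\label{thm.main}
Let $j\in C^2(\RR^3)^3$ satisfy \eqref{hyp}, and assume that $\Phi$ is a
$C^1$-diffeomorphism onto $\RR^3$. Then, the functions $w:=W\circ\Phi^{-1}$
and $u:=U\circ\Phi^{-1}$ belong to $C^1(\RR^3)$ and $C^2(\RR^3)$ respectively,
and
\begin{equation}\label{real}
j=e^w\,\nabla u\quad\text{in }\RR^3.
\end{equation}
\end{Thm}

\begin{Rem}\label{rem.BM}
This is Theorem~2.4 of \cite{BM}, with the same conductivity $e^w$. The point
$\Phi(t_1,t_2,t_3)$ is written $X_{32}(t_3,t_2,t_1)$ there. The additional
assumption $\dive j=0$ of \cite{BM} is not needed; when it holds, \eqref{real}
gives the conductivity equation $\dive(e^w\nabla u)=0$. As in the proof and
the examples of \cite{BM}, realizability in $\RR^3$ means equality
\eqref{real}. The uniform bounds on $\sigma$ and $\sigma^{-1}$ which appear in
\cite[Definition~2.1]{BM} cannot be part of the conclusion, even for a bounded
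field (see Section~\ref{ss.tanh}).
\end{Rem}

\noindent{\bf Proof of Theorem~\ref{thm.main}.}
\par\smallskip\noindent
{\it First step:} Transport of $j$ by a flow orthogonal to $j$.
\par\smallskip\noindent
Let $b\in C^1(\RR^3)^3$ have a global flow $X$, and assume that for some
continuous function $\lambda$,
\begin{equation}\label{blambda}
b\cdot j=0\quad\text{and}\quad \curl j\times b=\lambda\,j\quad\text{in }\RR^3.
\end{equation}
We claim that for any $t\in\RR$ and $x,\xi\in\RR^3$,
\begin{equation}\label{transport}
j\big(X(t,x)\big)\cdot D_xX(t,x)\,\xi
=\exp\left(\int_0^t\lambda\big(X(s,x)\big)\,ds\right)j(x)\cdot\xi.
\end{equation}
Indeed, the gradient of $b\cdot j=0$ reads $Db^Tj=-Dj^Tb$. Hence, by
\eqref{skew},
\[
Dj\,b+Db^Tj=(Dj-Dj^T)\,b=\curl j\times b=\lambda\,j.
\]
Calling $p(t)$ the left-hand side of \eqref{transport}, we thus deduce from
\eqref{var} that
\[
p'(t)=\big(Dj\,b+Db^Tj\big)(X)\cdot D_xX\,\xi=\lambda(X)\,p(t),
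\qquad p(0)=j(x)\cdot\xi,
\]
which proves \eqref{transport}.
\par\medskip\noindent
{\it Second step:} The field $j$ in the coordinates $(t_1,t_2,t_3)$.
\par\smallskip\noindent
The fields $b_2$ and $b_3$ satisfy \eqref{blambda}. They are orthogonal to
$j$, and since $j\cdot\curl j=0$, the double cross product formula gives
\begin{equation}\label{cross}
\curl j\times b_2=0,\qquad \curl j\times b_3=\frac{|\curl j|^2}{|j|^2}\,j.
\end{equation}
Write $\partial_i:=\partial/\partial t_i$. By the chain rule, identity
\eqref{transport} for $X_2$, with $x=\gamma$ and $\xi=\gamma'$, yields
\begin{equation}\label{dS}
j(S)\cdot\partial_1S=j(\gamma)\cdot\gamma'=|j(\gamma)|.
\end{equation}
In the same way, identity \eqref{transport} for $X_3$, with $x=S$ and
$\xi=\partial_1S$ or $\partial_2S$, yields the first two of the equalities
\begin{align*}
j(\Phi)\cdot\partial_1\Phi&=e^W\,j(S)\cdot\partial_1S=e^W\,|j(\gamma)|,\\
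j(\Phi)\cdot\partial_2\Phi&=e^W\,j(S)\cdot\partial_2S=e^W\,(j\cdot b_2)(S)=0,\\
j(\Phi)\cdot\partial_3\Phi&=(j\cdot b_3)(\Phi)=0.
\end{align*}
The right-hand sides are the components of $e^W\nabla U$. As $W=w\circ\Phi$
and $U=u\circ\Phi$, with $w,u\in C^1(\RR^3)$, this means that
\[
D\Phi^T\,j(\Phi)=e^W\,\nabla U=D\Phi^T\,\big(e^w\nabla u\big)(\Phi).
\]
Since $D\Phi$ is invertible and $\Phi$ is onto, we obtain \eqref{real}.
Lastly, $\nabla u=e^{-w}j$ is of class $C^1$, so that $u\in C^2(\RR^3)$.
\hfill$\Box$

\begin{Rem}
If $b_3$ is replaced by the unit field $b_3/|b_3|$, whose flow is always
global, then \eqref{blambda} holds with $\lambda=|\curl j|/|j|$. Taking this
function as the integrand of $W$, the same proof gives the variant stated in
\cite[Remark~2.5]{BM}.
\end{Rem}

The assumption on $\Phi$ can be checked without computing any derivative:

\begin{Pro}\label{pro.jac}
Under \eqref{hyp} the Jacobian of $\Phi$ vanishes nowhere. Therefore,
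Theorem~\ref{thm.main} applies as soon as $\Phi$ is a bijection onto $\RR^3$.
\end{Pro}

\begin{proof}
Differentiating $X_3(t,X_3(s,x))=X_3(t+s,x)$ at $s=0$, we get
$D_xX_3(t,x)\,b_3(x)=b_3(X_3(t,x))$. The columns of $D\Phi$ are thus the
images of $\partial_1S$, $b_2(S)$, $b_3(S)$ by the invertible matrix
$D_xX_3(t_3,S)$. By \eqref{cross} we have
$b_2\times b_3=|\curl j|\,|j|^{-2}\,j$. Together with \eqref{dS}, whose proof
used no assumption on $\Phi$, this gives
\[
\det D\Phi=\det\big(D_xX_3(t_3,S)\big)\,\frac{|\curl j|}{|j|^2}(S)\,
|j(\gamma)|\neq0.
\]
The second assertion follows from the inverse function theorem.
\end{proof}

In particular, the version of the theorem given in \cite[Remark~2.6]{BM},
where $\Phi$ is only a homeomorphism of class $C^1$, is also covered, and the
regularity of $w$ need not be assumed.

\subsection{The case of the torus}

A periodic field $j$ is said to be realizable in the torus if \eqref{Ohm}
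holds with $\sigma>0$ and $\nabla u$ periodic, and
$\sigma,\sigma^{-1}\in L^\infty(\RR^3)$. The following necessary condition
extends \cite[Corollary~2.9\,$i)$]{BM}, which deals with periodic
conductivities of class $C^1$. Here $\curl j$ is allowed to vanish.

\begin{Pro}\label{pro.bd}
Let $j\in C^2(\RR^3)^3$ be a non-vanishing field such that $j\cdot\curl j=0$
and $X_3$ is global. Assume that $j=\sigma\nabla u$ a.e., where $u$ is locally
Lipschitz and $0<m\le\sigma\le M$ a.e. Then,
\begin{equation}\label{bound}
\int_{-\infty}^{\infty}\frac{|\curl j|^2}{|j|^2}\big(X_3(s,x)\big)\,ds
\le\ln\frac Mm,\qquad\forall\,x\in\RR^3.
\end{equation}
\end{Pro}

\begin{proof}
Let $N$ be a Borel null set outside which $u$ is differentiable,
$j=\sigma\nabla u$ and $m\le\sigma\le M$. The maps $X_3(t,\cdot)$ preserve
null sets. Hence, by Fubini's theorem, for a.e.\ $x$ the locally Lipschitz
function $t\mapsto u(X_3(t,x))$ has derivative
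$(\sigma^{-1}j\cdot b_3)(X_3(t,x))=0$ for a.e.\ $t$. By continuity it follows
that $u(X_3(t,x))=u(x)$ for all $(t,x)$.

Fix $t>0$, and differentiate this equality at a point $x$ such that neither
$x$ nor $X_3(t,x)$ lies in $N$. Comparing the result with \eqref{transport},
which for $b=b_3$ does not require $\curl j\neq0$, we find
\[
\int_0^t\frac{|\curl j|^2}{|j|^2}\big(X_3(s,x)\big)\,ds
=\ln\frac{\sigma\big(X_3(t,x)\big)}{\sigma(x)}\le\ln\frac Mm.
\]
The integral is continuous in $x$, so it is bounded by $\ln(M/m)$ for every
$x$. It remains to replace $x$ by $X_3(-t/2,x)$ and to let $t\to\infty$.
\end{proof}

\begin{Cor}\label{cor.torus}
If a periodic field $j\in C^2(\RR^3)^3$ satisfies \eqref{hyp}, then the
integral in \eqref{bound} is infinite for every $x$, and $j$ is not realizable
in the torus.
\end{Cor}

\begin{proof}
By periodicity $b_3$ is bounded, and $|\curl j|/|j|$ has a positive minimum.
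So $X_3$ is global, the integral diverges, and Proposition~\ref{pro.bd}
concludes.
\end{proof}

\begin{Rem}
Under the assumptions of Theorem~\ref{thm.main}, Corollary~2.9\,$ii)$ of
\cite{BM} states that a periodic field is realizable in the torus if and only
if the integral in \eqref{bound} is bounded. Corollary~\ref{cor.torus}
recovers this equivalence, by showing that both of its sides are false.
\end{Rem}

\section{Example and counter-example}\label{s.exa}

We now write the points of $\RR^3$ as $(x,y,z)$, and consider the divergence
free fields
\begin{equation}\label{jf}
j=\big(1,f(x),0\big),\quad\text{where}\quad f\in C^2(\RR),\quad f(0)=0,\quad
0<f'\le\sqrt{1+f^2}.
\end{equation}
Since $\curl j=(0,0,f')$, condition \eqref{hyp} holds, with
\[
b_2=(0,0,1),\qquad b_3=\frac{f'}{1+f^2}\,(f,-1,0),\qquad |b_3|\le1.
\]
Let us check that Theorem~\ref{thm.main} applies with $x_0=(0,1,0)$. Let $F$
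be the primitive of $f$ such that $F(0)=1$, and set $g:=F(x)-y$. The curve
$\gamma$ describes the graph of $F$ at unit speed, so $S$ is a bijection onto
$\{g=0\}$. Along any trajectory of $X_3$ we have $\dot g=f'(x)>0$ and
$|\dot x|\le\dot g$. If $g$ were bounded on a half-line of times, then so
would be $x$, and $\dot g$ would have a positive lower bound there, a
contradiction. Each trajectory thus crosses $\{g=0\}$ exactly once. Hence,
$\Phi$ is a bijection, and Proposition~\ref{pro.jac} applies.

\subsection{The example of Briane and Milton}

The choice $f=\sinh$ is the example of \cite[Section~3.1]{BM}, for which
\[
\Phi(t_1,t_2,t_3)=\left(\operatorname{argsinh}\big(t_1e^{t_3}\big),\
\sqrt{1+t_1^2}-\int_0^{t_3}\frac{ds}{\sqrt{1+t_1^2\,e^{2s}}},\ t_2\right).
\]
It is treated there on two half-spaces, on the grounds that the Jacobian
vanishes for $t_1=0$. In fact $\det D\Phi(0,t_2,t_3)=e^{t_3}$, in agreement
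with Proposition~\ref{pro.jac}, and the theorem applies directly in the whole
space.

\subsection{A bounded field which requires a degenerate conductivity}
\label{ss.tanh}

For $f=\tanh$, the field \eqref{jf} is bounded and satisfies all the
assumptions of \cite[Theorem~2.4]{BM}. On the plane $\{x=0\}$ we have
$b_3=(0,-1,0)$ and $|\curl j|=|j|=1$. It follows that $w(0,y,z)=1-y$, and that
the integral in \eqref{bound} is infinite on this plane. By
Proposition~\ref{pro.bd}, no conductivity realizing $j$ is bounded from above
and from below by positive constants, as announced in Remark~\ref{rem.BM}.

\end{document}
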